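\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\EE{\mathcal E}
\def\cA{\mathcal A}
\def\cM{\mathcal M}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\k{\mathfrak k}
\def\l{\mathfrak l}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\t{\mathfrak t}
\def\gl{\mathfrak{gl}}
\def\vv{\mathsf v}
\def\ww{\mathsf w}
\def\GL{{\rm GL}}
\def\Hom{{\rm Hom}}
\def\Ind{{\rm Ind}}
\def\Lie{{\rm Lie}}
\def\As{{\rm As}}

\begin{document}

\title[Residual Eisenstein cohomology of unitary groups]{A short proof of Grobner's theorem on the residual Eisenstein cohomology of unitary groups}
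\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U(V)$ be a unitary group attached to any quadratic extension of number fields. Grobner has shown that residues of Eisenstein series supported in a maximal parabolic subgroup give non-zero classes in the automorphic cohomology of $U(V)$, in an explicit degree $q$. We give a short proof of his theorem. Comparing the eigenvalues of a single Lie algebra element shows that the space spanned by these Eisenstein series has no non-zero cochains in degrees below $q$, so there are no coboundaries in degree $q$. The case of equality in the same comparison supplies a non-zero residual cocycle.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\noindent A cohomology class represented by cusp forms remains non-zero in the cohomology of the space of all automorphic forms. A class represented by residues of Eisenstein series need not: although it is harmonic and square-integrable, it may have a primitive of moderate growth. The main theorem of \cite{Gro26} says that, for the maximal parabolic subgroups of a unitary group, this does not happen in the lowest degree. In this note we give a simpler proof of that theorem, in the same generality.

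Let $G=U(V_n)$ be a unitary group for a quadratic extension $E/F$, let $P$ be a maximal parabolic $F$-subgroup with Levi factor ${\rm Res}_{E/F}\GL_k\times U(V_{n-2k})$, and let $\EE_\mu$ be an algebraic coefficient module. Consider a cuspidal support $\varphi$, given by a representation $\pi=\tau\otimes\sigma$ and a point $s_0\in\{\frac12,1\}$, which satisfies the conditions of Sect.~\ref{sect:supp}. Let $\cA_\varphi$ be the space of automorphic forms with this support and $\cA_{res,\varphi}$ its square-integrable part. The theorem (Thm.~\ref{thm:main} below) asserts that
$$H^q(\g,K^\circ,\cA_{res,\varphi}\otimes\EE_\mu)\longrightarrow H^q(\g,K^\circ,\cA_{\varphi}\otimes\EE_\mu)$$
is injective and non-zero in the degree $q=q_{min}(\pi_\infty)+[F:\Q]\,k(2n-3k)-\ell(w)$.

Our first step is to show that \emph{the complex which computes the right hand side is zero in all degrees $j<q$}. This makes injectivity obvious. It is a statement about $K$-types, so poles and derivatives of Eisenstein series play no role in it. To prove it, we view the Harish-Chandra parameter of $\pi_\infty$ as an element $x$ of $\k$. Then $q$ is the number of positive eigenvalues of $x$ on $\p=\g/\k$, and for $j<q$ the eigenvalues of $x$ on $\Lambda^j\p\otimes\EE_\mu^\vee$ are too small for this module to meet the representation induced from $\pi_\infty$. Our second step concerns $j=q$, where the largest eigenvalue is just large enough. Its eigenvector generates a $K^\circ$-type of the Langlands quotient, and hence a residual cocycle. Finally, a residue has to exist, and for this a lower bound on the order of the pole is enough.

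The proof in \cite{Gro26} runs differently. It obtains non-vanishing from Salamanca-Riba's classification \cite{Sal}, and injectivity from Franke's filtration \cite{Gro13} or, in a boundary case, from constant terms. Both the degree and this boundary case rest on an archimedean theorem of Clozel, Kret and Ta\"ibi, \cite[Thm.~9.2]{CKT}, which extends work of Rohlfs and Speh \cite{RS}. The pole is obtained from the theorem of Ta\"ibi and Waldspurger on normalized intertwining operators, \cite[Prop.~A.7]{CKT}. We use none of these results. Nor do we need cohomological induction, the Vogan--Zuckerman classification, or the formula for the cohomology of an induced representation. They are replaced by three textbook facts, recalled in Sect.~\ref{sect:reps}. We share with \cite{Gro26} the use of base change, which enters the statement of the theorem, and of the basic theory of Eisenstein series and of $\GL_m$. The other two results of \cite{Gro26}, namely the necessity of the conditions for a pole and the construction of examples, are not treated here.

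Earlier results on the survival of residual classes are found in \cite{RS,Gro10,Gro13,Gro14,NR}. Mundy \cite{Mun} works with explicit cochains, for parabolic subgroups which stay maximal over $\R$. Our tools also have a history. The $K^\circ$-type of Sect.~\ref{sect:types}, and weight estimates on $\Lambda^j\p$ of the kind used there, come from Kumaresan \cite{Kum} and Vogan--Zuckerman \cite{VZ}. Experts will recognize in that section the bottom layer of Speh--Vogan \cite{SV} and an instance of Vogan's theorem that lowest $K$-types lie in the Langlands quotient \cite{Vog79}; for the method of comparing norms of parameters see also Carmona \cite{Car}. What we add is a direct proof of the cases needed, and their application to the whole space $\cA_\varphi$. Lem.~\ref{lem:temp} is the argument of Clozel's purity lemma \cite[Lem.~4.9]{Clo}. Lem.~\ref{lem:local} is a weak form of \cite[Prop.~A.7]{CKT}, proved by a factorization familiar from the Langlands--Shahidi method, cf.~\cite{Zha}.

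\section{Preliminaries and notation}

\subsection{Number fields and algebraic groups}
Let $E/F$ be a quadratic extension of number fields, with non-trivial automorphism $c$ and quadratic character $\varepsilon_{E/F}$. Places of $F$ are denoted by $\vv$ and places of $E$ by $\ww$. Let $G=G_n$ be the unitary group of a non-degenerate hermitian space of dimension $n$, of $F$-rank $r\geq1$. We fix $1\leq k\leq r$ and the standard maximal parabolic subgroup $P=LN$ with $L\cong{\rm Res}_{E/F}\GL_k\times G_{n-2k}$. It is the only standard parabolic subgroup in its associate class, and $\dim N=k(2n-3k)$.

Let $\gamma$ be the character $N_{E/F}\circ\det$ of the first factor of $L$. A subscript $s\in\C$ on a representation denotes the twist by $|\gamma|^s=|\det|_E^s$. Parabolic induction is normalized. We write it as $\times$ for general linear groups and as $\rtimes$ for unitary groups.

\subsection{Real Lie groups and algebras}
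The group $G_\infty=G(F\otimes_\Q\R)$ is a product of groups $U(p,p')$, $\GL_n(\R)$ and $\GL_n(\C)$. Let $K$ be a maximal compact subgroup whose Cartan involution $\theta$ preserves $L_\infty$, and let $K^\circ$ be its identity component. Gothic letters denote \emph{complexified} Lie algebras of archimedean groups. Thus
$$\g=\k\oplus\p=\bigoplus_{\iota:F\hookrightarrow\C}\gl_n(\C),$$
where $\p$ is the $(-1)$-eigenspace of $\theta$. We identify $\g$ and its Cartan subalgebras with their duals by the trace form $\langle\cdot,\cdot\rangle$. This form is positive definite on $i\Lie(K)\oplus(\p\cap\Lie(G_\infty))$, where it defines a norm $|\cdot|$. If $L'N'$ is a parabolic subgroup of $G_\infty$ with $\theta$-stable Levi factor, then $K=(K\cap L')K^\circ$, and the maps $X\mapsto X\pm\theta X$ give isomorphisms of $(K\cap L')$-modules
\begin{equation}\label{eq:kp}
\k\cong(\k\cap\l')\oplus\n',\qquad \p\cong(\p\cap\l')\oplus\n'.
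\end{equation}

An element $y\in i\Lie(K)$ is diagonalizable, with real eigenvalues, on every finite-dimensional $K^\circ$-module. If $U$ is a $y$-stable subspace of such a module, we let $h_U(y)$ be the largest eigenvalue of $y$ on $U$, and $t_U(y)$ the sum of its positive eigenvalues, counted with multiplicity. We put
$$\eta(y):=\tfrac12\big(t_\p(y)-t_\k(y)\big).$$

Let $\EE_\mu$ be an irreducible algebraic representation of $G_\infty$, of highest weight $\mu$. For a $(\g,K)$-module $X$, the cohomology $H^*(\g,K^\circ,X\otimes\EE_\mu)$ is that of the complex
$$C^j(X):=\Hom_{K^\circ}(U_j,X),\qquad U_j:=\Lambda^j\p\otimes\EE_\mu^\vee.$$

\subsection{Representations of real groups}\label{sect:reps}
We use the following three facts.

\smallskip
\noindent(R1) \emph{Discrete series}, \cite[Thms.~9.20, 12.21]{Kna}. Let $MAN'$ be a cuspidal parabolic subgroup of $G_\infty$, let $K_M=K\cap M$, and let $\t\subseteq\k$ be a Cartan subalgebra of $\m$. A discrete series representation $\delta$ of $M$ restricts to a finite sum of $K_M$-conjugate discrete series representations $\delta^\circ$ of $M^\circ$. We call a Harish-Chandra parameter $x\in\t\cap i\Lie(K)$ of such a $\delta^\circ$ a \emph{parameter of $\delta$}. Call a root of $(\m,\t)$ positive if it is positive on $x$, and let $\rho_n$, $\rho_c$ be the half-sums of the non-compact and of the compact positive roots. Then $\delta^\circ$ contains the $K_M^\circ$-type of highest weight $x+\rho_n-\rho_c$, and the highest weights of its other $K_M^\circ$-types are obtained from this one by adding positive roots. The infinitesimal character of $\Ind_{MAN'}^{G_\infty}(\delta\otimes e^\lambda)$ is $x+\lambda$.

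\smallskip
\noindent(R2) \emph{Langlands classification}, \cite[IV.3--IV.4, in particular IV.4.13]{BW}. A standard module $\Ind(\pi'\otimes e^{\nu'})$, with $\pi'$ irreducible tempered and $\nu'$ real and strictly dominant, has a unique irreducible quotient $J'$. It is the image of the standard intertwining integral, which converges. Every irreducible $(\g,K)$-module is such a $J'$, and we call $\nu'$ its \emph{exponent}. It is a subquotient of some $\Ind(\delta'\otimes e^{\nu'+i\nu''})$, with $\delta'$ in the discrete series and $\nu''$ real. The exponent of any other constituent of the standard module is strictly below $\nu'$ in the dominance order, and hence has strictly smaller norm.

\smallskip
\noindent(R3) \emph{Kuga's lemma}, \cite[II.3.1]{BW}. If $X$ is unitary and has the infinitesimal character of $\EE_\mu^\vee$, then the differential of $C^*(X)$ is zero.

\begin{lem}\label{lem:lower}
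Let $Y$ be a $K^\circ$-type of $\Ind_{MAN'}^{G_\infty}(\delta\otimes e^\lambda)$, with $\delta$ in the discrete series and $\lambda$ arbitrary. Then $h_Y(x)\geq|x|^2+\eta(x)$ for some parameter $x$ of $\delta$.
\end{lem}
\begin{proof}
Since $K=K_MK^\circ$, evaluation at $1$ is a non-zero $K_M^\circ$-map $Y\to\delta$. So $Y$ shares a $K_M^\circ$-type with some $\delta^\circ$, and (R1) gives $h_Y(x)\geq\langle x+\rho_n-\rho_c,x\rangle$. By \eqref{eq:kp}, $\langle\rho_n-\rho_c,x\rangle=\eta(x)$.
\end{proof}

\subsection{Automorphic representations and $L$-functions}\label{sect:aut}
Let $\tau$ and $\sigma$ be unitary cuspidal automorphic representations of $\GL_k(\A_E)$ and $G_{n-2k}(\A_F)$. We assume that the base change of $\sigma$ is an isobaric sum $\Pi=\Pi_1\boxplus\dots\boxplus\Pi_l$ of unitary cuspidal representations. If $n=2k$, then $l=0$ and all $L$-functions involving $\Pi$ equal $1$. Let $S$ be a finite set of places of $F$ which contains all archimedean and all ramified places.

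\smallskip
\noindent(A1) \emph{Base change}, \cite{Mok}, \cite[Thms.~2.1, 2.6]{CZ}. The $\Pi_i$ are conjugate self-dual, and at every place $\vv$ the Langlands parameter of $\sigma_\vv$ has base change $\Pi_\vv$.\footnote{As noted in \cite{Gro26}, the endoscopic classification depends on the twisted weighted fundamental lemma. We use the classification only through (A1).}

\smallskip
\noindent(A2) \emph{Local components}, \cite{Tad,Vog86}. Each $\tau_\ww$ and $\Pi_\ww$ is unitary and generic. It is therefore an irreducible product $\delta_1|\cdot|^{e_1}\times\dots\times\delta_u|\cdot|^{e_u}$, with unitary discrete series representations $\delta_i$ and real exponents $|e_i|<\frac12$. The collection of factors is stable under changing the signs of all exponents.

\smallskip
\noindent(A3) \emph{Rankin--Selberg $L$-functions}, \cite{JS,Sha81}. The Euler product $L^S(s,\tau\times\Pi_i^\vee)$ converges absolutely for $\Re(s)>1$. It has no zero at $s=1$, and it has a pole there if $\tau\cong\Pi_i$.

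\smallskip
\noindent(A4) \emph{Asai $L$-functions}. The Euler products $L^S(s,\tau,\As^\pm)$ converge absolutely for $\Re(s)>\frac32$, by a Cauchy--Schwarz comparison with $L^S(s,\tau\times\tau^\vee)$. Put $\epsilon:=\varepsilon_{E/F}^n\circ\det$. We call $\tau$ \emph{$\epsilon$-distinguished} if the integral of $\phi\cdot\epsilon$ over $\GL_k(F)\backslash\GL_k(\A_F)^{(1)}$ is non-zero for some $\phi\in\tau$. For conjugate self-dual $\tau$, this holds if and only if $L^S(s,\tau,\As^{(-1)^n})$ has a pole at $s=1$, \cite{Fli,FZ}. (For odd $n$, twist $\tau$ by a character extending $\varepsilon_{E/F}$.)

\begin{rem}\label{rem:eps}
This is the sense in which $\epsilon$-distinction is used in \cite{Gro26}: it enters there only through the pole of the Asai $L$-function, in the proof of Cor.~2.11. Accordingly, the invariant linear form in the definition given there is to be understood as the period integral. Moreover, the two parities are interchanged in the displayed definition of $\epsilon$ in \cite[\S1.1]{Gro26}. To see that this is a misprint, take $E/F=\Q(\sqrt5)/\Q$, $n=2$ and $\tau=\psi\circ N_{E/F}$, with $\psi$ of order $4$ and conductor $5$. Then $\tau$ is conjugate self-dual and restricts to $\varepsilon_{E/F}$. But its Eisenstein series are governed by $L(2s,\varepsilon_{E/F})/L(2s+1,\varepsilon_{E/F})$ and have no pole at $s=\frac12$.
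\end{rem}

\section{Poles of Eisenstein series}

\subsection{Cuspidal supports}\label{sect:supp}
Let $\pi=\tau\otimes\sigma$ be as in Sect.~\ref{sect:aut}. From now on we assume that either
\begin{enumerate}
\item $s_0=\frac12$, $\tau$ is conjugate self-dual and $\epsilon$-distinguished, and the completed $L$-function satisfies $L(\frac12,\tau\times\Pi^\vee)\neq0$; or
\item $s_0=1$ and $\tau\cong\Pi_i$ for some $i$.
\end{enumerate}
Let $\varphi$ be the associate class of $\pi_{s_0}$. We assume that it is a cuspidal support for the coefficient module $\EE_\mu$, \cite[1.2]{FS}. This means that the $(\g,K)$-module
$$I:=\Ind_{P_\infty}^{G_\infty}(\pi_{\infty,s_0})$$
has the infinitesimal character of $\EE_\mu^\vee$.

To a $K$-finite function $f$ in the representation induced from the $\pi$-isotypic space of cusp forms one attaches the flat section $f_s$ and the Eisenstein series $E_P(f,s)(g)=\sum_{g'\in P(F)\backslash G(F)}f_s(g'g)$. By definition, $\cA_\varphi$ is spanned by the Laurent coefficients at $s_0$ of these series. It is a direct summand of the space $\cA(G)$ of all automorphic forms, \cite[Thm.~1.4]{FS}, and it is orthogonal to the cusp forms. Its residual part $\cA_{res,\varphi}$ is the subspace of its square-integrable elements.

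We spell out the condition on the infinitesimal character. Fix $\iota:F\hookrightarrow\C$ and extend it to $E$. The $\iota$-component of $\l$ is $\gl_k\oplus\gl_{n-2k}\oplus\gl_k$. On these three blocks, $\pi_\infty$ has the infinitesimal characters at $\iota$ of $\tau$, $\Pi$ and ${}^c\tau^\vee\cong\tau$. We write them as $(a;b;a)$, with $a\in\C^k$ and $b\in\C^{n-2k}$. The $\iota$-component of $\gamma$ is $(1,\dots,1;0,\dots,0;-1,\dots,-1)$. Hence
\begin{equation}\label{eq:int}
\text{the $n$ numbers } a_i+s_0,\ b_j,\ a_i-s_0 \text{ are distinct elements of } \tfrac{n-1}2+\Z.
\end{equation}

\begin{lem}\label{lem:temp}
The representation $\pi_\infty$ is tempered. More precisely, it is fully induced from a representation $\delta\otimes1$ of a Levi subgroup $MA$ of $L_\infty$, where $\delta$ is in the discrete series and $M$ is a product of groups $U(p,p')$, $U(1)$, ${\rm SL}_2^\pm(\R)$ and $\{\pm1\}$.
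\end{lem}
\begin{proof}
Let $\ww$ be archimedean. On $\C^*$, the Langlands parameters of $\tau_\ww$ and $\Pi_\ww$ are sums of characters $z^u\bar z^{u'}$. Here $u-u'\in\Z$, and $u$ is one of the numbers $a_i$, $b_j$, so $2u\in\Z$ by \eqref{eq:int}. Thus $u+u'$ is an integer, and $|u+u'|<1$ by (A2). So $u+u'=0$. With (A1) and (A2), this proves the claim for all general linear factors of $L_\infty$. At an inert real place, the parameter of $\sigma_\vv$ restricts to the sum of the distinct characters $z^{b_j}\bar z^{-b_j}$, so $\sigma_\vv$ is in the discrete series.
\end{proof}

\noindent In particular, $I$ is a standard module of exponent $\nu:=s_0\gamma$, and it is induced from $\delta\otimes e^\nu$. We denote its irreducible quotient by $J$.

\subsection{Intertwining operators}
The constant term of $E_P(f,s)$ along $P$ is $f_s+\cM(s)f_s$, where $\cM(s)=\otimes'_\vv\cM_\vv(s)$ is the standard intertwining operator, \cite[II.1.7]{MW95}. We say that a meromorphic function has \emph{no zero} at a point if it has a pole or a non-zero value there.

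We recall two facts about a non-archimedean place. First, for every standard intertwining operator and every point there is a holomorphic section whose image has no zero at that point. Indeed, for a suitable section supported in the open cell, the intertwining integral at $1$ is a non-zero constant; cf.\ \cite[IV.1]{Wal}. Second, let $\delta_1,\delta_2$ be unitary discrete series representations of general linear groups. Then the standard operator $\delta_1|\cdot|^z\times\delta_2\to\delta_2\times\delta_1|\cdot|^z$, divided by $L(z,\delta_1\times\delta_2^\vee)$, is holomorphic and invertible for $|\Re(z)|<1$, \cite[I.6.3]{MW89}. This $L$-factor never vanishes, and it is holomorphic for $\Re(z)>0$.

\begin{lem}\label{lem:local}
For every place $\vv$ there is a section $f_{\vv,s}$, holomorphic near $s_0$, such that $L(s,\tau_\vv\times\Pi_\vv^\vee)^{-1}\cM_\vv(s)f_{\vv,s}$ has no zero at $s_0$.
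\end{lem}
\begin{proof}
If $\vv$ is archimedean, then the $L$-factor is finite at $s_0$ by temperedness, and $\cM_\vv(s_0)\neq0$ by (R2). If $\vv$ is non-archimedean and $s_0=1$, then the $L$-factor is finite by (A2), and the first fact applies.

Now let $\vv$ be non-archimedean and $s_0=\frac12$. Write $\tau_\vv=\tau'\times\tau''$, where $\tau''$ collects the factors of negative exponent, and let $\xi$ collect the factors of $\Pi_\vv$ of positive exponent. (If $\vv$ splits, do this at both places above it.) By (A1), $\sigma_\vv$ is the Langlands quotient of $\xi\rtimes\sigma_0$ for a tempered $\sigma_0$. Put $\omega=\tau'\otimes\tau''\otimes\xi\otimes\sigma_0$ and let $Q$ be the corresponding parabolic subgroup of $L$ over $F_\vv$. Then $\pi_\vv$ is the image of the convergent standard operator $\Ind_Q^L\omega\to\Ind_{\bar Q}^L\omega$. Hence the standard operator
$$T(s):\ \Ind_{QN}^G\,\omega_s=\tau'_s\times\tau''_s\times\xi\rtimes\sigma_0\longrightarrow\Ind_{\bar Q\bar N}^G\,\omega_s$$
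is, up to translation by a Weyl element, $\cM_\vv(s)$ preceded by a surjection and followed by an injection, both independent of $s$. So it suffices to prove the claim for $T(s)$.

Factor $T(s)=T_2(s)T_1(s)$ into standard operators, where $T_1(s)$ interchanges $\tau''_s$ and $\xi$. Consider a factor of $\tau_\vv$ of exponent $e$ and a factor of $\Pi_\vv$ of exponent $e'$, and put $z=\frac12+e-e'$. If $e<0<e'$, then $|z|<\frac12$. In all other cases $z>0$. By the second fact, $T_1(s)/L(s,\tau''\times\xi^\vee)$ is therefore holomorphic and invertible at $\frac12$, and so is the scalar $L(s,\tau_\vv\times\Pi_\vv^\vee)/L(s,\tau''\times\xi^\vee)$. Thus $T(s)/L(s,\tau_\vv\times\Pi_\vv^\vee)$ is $T_2(s)$ preceded by a holomorphic invertible operator. Apply the first fact to $T_2(s)$.
\end{proof}

\begin{prop}\label{prop:pole}
There is a non-zero $(\g,K)$-homomorphism $I\to\cA_{res,\varphi}$.
\end{prop}
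\begin{proof}
Take the sections of Lem.~\ref{lem:local} at $\vv\in S$ and the normalized spherical sections elsewhere. By the Gindikin--Karpelevich formula, \cite[\S2]{Sha88}, $\cM(s)$ sends their product to
$$\frac{L(s,\tau\times\Pi^\vee)\ L^S(2s,\tau,\As^{(-1)^n})}{L^S(s+1,\tau\times\Pi^\vee)\ L^S(2s+1,\tau,\As^{(-1)^n})}\cdot\bigotimes_{\vv\in S}\frac{\cM_\vv(s)f_{\vv,s}}{L(s,\tau_\vv\times\Pi_\vv^\vee)}$$
times the normalized spherical section outside $S$. At $s_0$, the denominator of the first fraction converges absolutely. Its numerator has a pole by (A3) and (A4): in case (1) the second factor has a pole and the first has no zero, and in case (2) the roles are reversed. Hence some $E_P(f,s)$ has a pole at $s_0$.

Poles on the positive real axis are simple, \cite[IV.1.11]{MW95}. So the residue at $s_0$ is a non-zero $(\g,K)$-map from $\Ind_{P(\A_F)}^{G(\A_F)}(\pi_{s_0})$, which is a direct sum of copies of $I$, to $\cA_\varphi$. The constant term of the residue of $E_P(f,s)$ is the residue of $\cM(s)f_s$, so its only cuspidal exponent is $-s_0\gamma$. This exponent is negative, so the residue is square-integrable by Langlands's criterion, \cite[I.4.11]{MW95}.
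\end{proof}

\section{Kostant data and $K$-types}

\subsection{The degree}\label{sect:degree}
Let $w$ be the Kostant representative for $P$ such that $-w(\mu+\rho)$ is the infinitesimal character of the $L_\infty$-representation $\pi_{\infty,s_0}$, where $\rho$ is the half-sum of the positive roots of $\g$.\footnote{In \cite{Gro26} this equality is imposed on $\gamma$ and on the orthogonal complement of the split centre of $L_\infty$. That determines the same $w$, since the infinitesimal character lies in the span of these and has the same norm as $\mu+\rho$.} Let $q_{min}(\pi_\infty)$ be the lowest degree of cohomology of a tempered cohomological representation of $L_\infty$, \cite[III.5]{BW}:
$$q_{min}(\pi_\infty)=\tfrac12\big(\dim(\p\cap\l)-{\rm rk}\,\l+{\rm rk}\,(\k\cap\l)\big).$$
A factor $U(p,p')$, $\GL_m(\R)$ or $\GL_m(\C)$ of $L_\infty$ contributes $pp'$, $\lfloor m^2/4\rfloor$ or $m(m-1)/2$, respectively, so this is the number so denoted in \cite{Gro26}. We put
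\begin{equation}\label{eq:q}
q:=q_{min}(\pi_\infty)+[F:\Q]\,k(2n-3k)-\ell(w).
\end{equation}

Fix $MA$ and $\delta$ as in Lem.~\ref{lem:temp}, and a summand $\delta^\circ$ with parameter $x\in\t$. In coordinates for the Cartan subalgebra $\h=\t\oplus\mathfrak a$, the $\iota$-component of $x$ is $(a;b;a)$. For an ${\rm ad}(x)$-stable subspace $\mathfrak s\subseteq\g$ we write
$$\mathfrak s=\mathfrak s^-\oplus\mathfrak s^0\oplus\mathfrak s^+$$
according to the sign of the eigenvalues of $x$.

\begin{lem}\label{lem:seg}
A root of $(\g,\h)$ which is positive on $x$ is positive on $x+\nu$. The centralizer $\g^0$ of $x$ is a sum of algebras $\gl_m$ with $m\leq3$, and $\nu$ is the half-sum of a system of positive roots of $\g^0$.
\end{lem}
\begin{proof}
Fix $\iota$ and use \eqref{eq:int}. In case (1) no $a_i$ equals a $b_j$, because they differ modulo $\Z$. In case (2) every $a_i$ equals exactly one $b_j$. So in the positions where $x$ has a given value $u$, the coordinates of $x+\nu$ are
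$$(u),\qquad(u+\tfrac12,\,u-\tfrac12)\qquad\text{or}\qquad(u+1,\,u,\,u-1).$$
This gives the second assertion. These strings are disjoint intervals in $\frac{n-1}2+\Z$, so they are ordered like their midpoints. This gives the first.
\end{proof}

\begin{lem}\label{lem:deg}
We have $q=\dim\p^+$.
\end{lem}
\begin{proof}
The trace form and \eqref{eq:kp} give $\dim\p^+=\dim\p^-=\dim(\p\cap\l)^-+\dim\n^-$. By \eqref{eq:int}, $x$ is regular in $\l$. So $\dim(\p\cap\l)^0={\rm rk}\,\l-{\rm rk}\,(\k\cap\l)$, and $\dim(\p\cap\l)^-=q_{min}(\pi_\infty)$. The length $\ell(w)$ is the number of roots in $\n$ which are negative on $w(\mu+\rho)$, hence the number of those which are positive on $x+\nu$. All roots in $\n$ are positive on $\nu$, so by Lem.~\ref{lem:seg} this number is $\dim(\n^0\oplus\n^+)$. Thus $\dim\n^-=\dim\n-\ell(w)$, and $\dim\n=[F:\Q]\,k(2n-3k)$.
\end{proof}

\subsection{The $K$-types}\label{sect:types}
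We write $\rho(\mathfrak s)$ for half the trace of the adjoint action on $\mathfrak s$. Order the roots of $\g$ by $x+\nu$. By Lem.~\ref{lem:seg}, $x$ is dominant and the half-sum of the positive roots is $\rho(\g^+)+\nu$. As $\EE_\mu^\vee$ has infinitesimal character $x+\nu$, its highest weight is $x-\rho(\g^+)$. This is a character of $\g^0$. The top eigenspace of $x$ on $\EE_\mu^\vee$ is the irreducible $\g^0$-module of this highest weight, so it is a line $\C v_\mu$, and
\begin{equation}\label{eq:hE}
h_{\EE_\mu^\vee}(x)=|x|^2-\tfrac12t_\g(x).
\end{equation}

\begin{prop}\label{prop:van}
We have $C^j(I)=0$ for all $j<q$.
\end{prop}
\begin{proof}
Since $j<\dim\p^+$, we have $h_{\Lambda^j\p}(x)<t_\p(x)$. Adding \eqref{eq:hE} gives
$$h_{U_j}(x)<|x|^2+\eta(x).$$
As $U_j$ is a $K$-module, the same holds for all $K$-conjugates of $x$, hence for all parameters of $\delta$. By Lem.~\ref{lem:lower}, $U_j$ and $I$ have no $K^\circ$-type in common.
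\end{proof}

For $j=q$, the top eigenspace of $x$ on $U_q$ is the line $D:=\Lambda^q\p^+\otimes\C v_\mu$. It is killed by $\k^+$, and $\k^0$ acts on it by the character
$$\kappa:=2\rho(\p^+)+x-\rho(\g^+)=x+\rho(\p^+)-\rho(\k^+).$$
So $D$ generates an irreducible $K^\circ$-module $Y_0\subseteq U_q$ of highest weight $\kappa$.

\begin{lem}\label{lem:occ}
The $K^\circ$-type $Y_0$ occurs in $I$.
\end{lem}
\begin{proof}
By \eqref{eq:kp}, $\kappa|_\t=x+\rho_n-\rho_c$. So, by (R1), the irreducible $K_M^\circ$-module generated by $D$ occurs in $\delta^\circ$. If $M$ is connected, Frobenius reciprocity finishes the proof.

In general, let $\Gamma$ be the product of the factors $\{\pm1\}$ of $M$, and let $\chi$ be the character by which it acts on $\delta$. Then $\delta$ is induced from $M^\circ\times\Gamma$, so $I|_K=\Ind_{K_M^\circ\times\Gamma}^K(\delta^\circ\otimes\chi)$. To apply Frobenius reciprocity for $K^\circ$, it suffices to show that $\Gamma\cap K^\circ$ acts trivially on $\chi$ and on $D$.

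Consider a split real place, and let $m$ be the number of factors $\{\pm1\}$ there. They correspond to the zero entries of $(a;b;a)$, so each block of $\pi_\vv=\tau_\ww\otimes\Pi_\ww\otimes\tau_\ww$ contributes at most one. In case (1), $\tau_\ww$ and $\Pi_\ww$ do not both contribute, since no $a_i$ equals a $b_j$. In case (2), $\tau_\ww$ is a factor of $\Pi_\ww$. Either way $\chi$ is the same on all $m$ factors, so it is trivial on $\{\pm1\}^m\cap SO(m)$. The block $O(m)\subseteq K$ containing these factors centralizes $x$. It therefore acts on the line $D$ by a character, and every character of $O(m)$ is trivial on $SO(m)$.
\end{proof}

\begin{lem}\label{lem:upper}
For all $y\in i\Lie(K)$ we have $h_{Y_0}(y)\leq|x|\,|y|+\eta(y)$.
\end{lem}
\begin{proof}
After conjugating $y$ by $K^\circ$, we may assume that $x$ and $y$ lie in the same closed Weyl chamber of a Cartan subalgebra of $\k$. Then $y\in\k^0$, $h_{Y_0}(y)=\kappa(y)$, and
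$$t_\k(y)=t_{\k^0}(y)+2\rho(\k^+)(y),\qquad t_\p(y)\geq t_{\p^0}(y)+2\rho(\p^+)(y).$$
So $\kappa(y)\leq\langle x,y\rangle+\eta(y)$, provided that $t_{\k^0}(y)\leq t_{\p^0}(y)$.

We check the last inequality on the simple factors of the real form $\g^0\cap\Lie(G_\infty)$ of $\g^0$. By Lem.~\ref{lem:seg} they are of type $A_1$ or $A_2$, and none is compact, as $\nu\in\p^0$ is regular in $\g^0$. For $\mathfrak{sl}_m(\R)$ and $\mathfrak{sl}_m(\C)$, every root of the compact part is a weight of the non-compact part. For $\mathfrak{su}(2,1)$, the inequality reads $|y_1-y_2|\leq|y_1-y_3|+|y_2-y_3|$.
\end{proof}

\begin{prop}\label{prop:J}
The $K^\circ$-type $Y_0$ occurs in $J$. In particular, $C^q(J)\neq0$.
\end{prop}
\begin{proof}
By Lem.~\ref{lem:occ}, $Y_0$ occurs in a constituent $J'$ of $I$. Let $\nu'$ be the exponent of $J'$, and realize $J'$ as a subquotient of $\Ind(\delta'\otimes e^{\nu'+i\nu''})$ as in (R2). By Lem.~\ref{lem:lower} and Lem.~\ref{lem:upper}, some parameter $x'$ of $\delta'$ satisfies
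$$|x'|^2+\eta(x')\leq h_{Y_0}(x')\leq|x|\,|x'|+\eta(x').$$
Hence $|x'|\leq|x|$. Since $J'$ and $I$ have the same infinitesimal character, $|x'|^2+|\nu'|^2-|\nu''|^2=|x|^2+|\nu|^2$. Therefore $|\nu'|\geq|\nu|$, and (R2) forces $J'\cong J$.
\end{proof}

\section{Automorphic cohomology}

\subsection{The main result}
We can now prove \cite[Thm.~4.6]{Gro26}, with $\epsilon$-distinction understood as in (A4) and Rem.~\ref{rem:eps}.

\begin{thm}\label{thm:main}
Let $E/F$ be any quadratic extension of number fields, $G=G_n$ a unitary group of $F$-rank $r\geq1$, and $P$ the standard maximal parabolic $F$-subgroup with Levi factor ${\rm Res}_{E/F}\GL_k\times G_{n-2k}$, $1\leq k\leq r$. Let $\varphi$ be a cuspidal support for the coefficient module $\EE_\mu$, represented by $\pi_{s_0}$ with $\pi=\tau\otimes\sigma$ unitary and cuspidal. Suppose that the base change of $\sigma$ is an isobaric sum $\Pi=\Pi_1\boxplus\dots\boxplus\Pi_l$ of unitary cuspidal representations, and that either
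\begin{enumerate}
\item $s_0=\frac12$, $\tau$ is conjugate self-dual and $\epsilon$-distinguished, and $L(\frac12,\tau\times\Pi^\vee)\neq0$; or
\item $s_0=1$ and $\tau\cong\Pi_i$ for some $i$.
\end{enumerate}
Then, in the degree $q$ given by \eqref{eq:q}, the natural map
$$r^q_\varphi:H^q(\g,K^\circ,\cA_{res,\varphi}\otimes\EE_\mu)\longrightarrow H^q(\g,K^\circ,\cA_\varphi\otimes\EE_\mu)\subseteq H^q(\g,K^\circ,\cA(G)\otimes\EE_\mu)$$
is injective and has non-zero image.
\end{thm}
\begin{proof}
The action of $K$ on flat sections does not depend on $s$, so each Laurent coefficient of $E_P(f,s)$ is a $K$-equivariant function of $f$. Hence every $K^\circ$-type of $\cA_\varphi$ occurs in $I$. By Prop.~\ref{prop:van},
$$C^j(\cA_\varphi)=0\qquad\text{for all } j<q.$$
So there are no coboundaries in degree $q$, and $r^q_\varphi$ is the inclusion of one space of cocycles into another. In particular, it is injective.

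By Prop.~\ref{prop:pole}, $\cA_{res,\varphi}$ contains a non-zero quotient $X$ of $I$. As $J$ is the only irreducible quotient of $I$, it is a quotient of $X$. Thus $C^q(X)\neq0$ by Prop.~\ref{prop:J}. The $L^2$-inner product makes $X$ unitary, so $C^q(X)$ consists of cocycles by (R3). Hence the source of $r^q_\varphi$ is non-zero.
\end{proof}

\begin{rem}[Smooth-automorphic forms]
In \cite{Gro26} the theorem is phrased for the closure of $\cA_\varphi$ in the space of smooth-automorphic forms, and for the residual part of this closure. The proof above applies to these spaces unchanged. Indeed, the projections onto $K^\circ$-isotypic components are continuous, so the closure has the same $K^\circ$-types as $\cA_\varphi$.
\end{rem}

\subsection{An example}
By Lem.~\ref{lem:deg}, $q=\frac12(\dim\p-\dim\p^0)$, so the degree can be found without computing a Kostant representative. Consider the example constructed in \cite[\S4.3]{Gro26}. There $F=\Q(\sqrt[3]2)$, $G_\infty\cong U(3,3)\times\GL_6(\C)$, $k=2$, $s_0=1$, and $a=b=(\frac32,-\frac32)$ at every embedding. The centralizer of $x$ is $U(2,1)\times U(1,2)\times\GL_3(\C)\times\GL_3(\C)$. So $\dim\p=54$ and $\dim\p^0=26$, which gives $q=14$, the degree found there.

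\end{document}
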